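\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,geometry,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof of the giant component criterion for random graphs with a fixed degree sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G(\cD)$ be chosen uniformly among the simple graphs with degree sequence $\cD$. Joos, Perarnau, Rautenbach and Reed determined when $G(\cD)$ has a giant component, assuming only that the degrees other than $2$ have a sum tending to infinity. We give a short, self-contained proof of their theorem in full generality. It rests on two switching counts and two elementary estimates for random walks. Neither vertices of high degree nor dense sequences need a separate treatment, and vertices of degree $2$ are handled by one application of Chebyshev's inequality.
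\end{abstract}

\section{Introduction}

A natural way to model a network whose nodes differ widely in their number of links is to prescribe the degrees and leave everything else to chance. Given $\cD=(d_1,\dots,d_n)$, we write $G(\cD)$ for a uniformly random simple graph on $[n]=\{1,\dots,n\}$ in which each vertex $i$ has degree $d_i$. We always assume that $\cD$ is \emph{feasible}, meaning that such a graph exists, and that $1\le d_1\le\dots\le d_n$.

Molloy and Reed~\cite{MR} found the threshold for a component of linear order in $G(\cD)$ under several regularity assumptions. Joos, Perarnau, Rautenbach and Reed~\cite{JPRR} removed these assumptions. Their criterion is easy to state, but its proof is long. The purpose of this paper is to give a short one.

\subsection{The Criterion}

When a search of a component reaches a new vertex of degree $d$, the number of edges waiting to be examined changes by $d-2$. Vertices tend to be reached in proportion to their degrees, so the sign of $\sum_i d_i(d_i-2)$ should decide whether the search takes off. However, a positive sign may be due to a few vertices which are soon used up. The criterion of~\cite{JPRR} measures how robust the sign is, using the following invariants:
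\begin{itemize}
\item[-] $j=j_\cD$ is the least $k$ with $\sum_{i\le k}d_i(d_i-2)>0$, or $n$ if there is no such $k$,
\item[-] $R=R_\cD=\sum_{i\ge j}d_i$, and
\item[-] $M=M_\cD=\sum_{i:\,d_i\ne2}d_i$.
\end{itemize}
Fix any function $\lambda$ with $\lambda(n)\to\infty$, and call $\cD$ \emph{well-behaved} if $M\ge\lambda(n)$. The main result of~\cite{JPRR} consists of the next two theorems.

\begin{theorem}\label{thm:sub}
Let $\delta(n)\to0$ and $\gamma>0$. If $\cD$ is well-behaved and $R\le\delta(n)M$, then with probability $1-o(1)$ every component of $G(\cD)$ has fewer than $\gamma n$ vertices.
\end{theorem}

\begin{theorem}\label{thm:super}
For each $\epsilon>0$ there is a $\gamma>0$ with the following property. If $\cD$ is well-behaved and $R\ge\epsilon M$, then with probability $1-o(1)$ some component of $G(\cD)$ has at least $\gamma n$ vertices.
\end{theorem}

We may assume that $\epsilon\le1$, and our proof then gives $\gamma=\epsilon^5/40000$. It is also shown in~\cite{JPRR} that no zero-one law holds when $M$ stays bounded. We do not reprove that complementary statement.

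\subsection{Our Simplification}

Most of the work in~\cite{JPRR} goes into three tasks. The first is to prove that the vertices of degree above $\sqrt M/\log M$ behave well, so that they can be removed before the search begins. The second is to follow the search for up to a linear number of steps. The third is to pass from edges of an auxiliary multigraph to vertices of $G(\cD)$, which involves the enumeration of $2$-regular graphs and three ranges of $M/n$. We avoid all three.

The search is hard to control only near vertices whose neighbours have a large total degree. But if the search comes near such a vertex, then the ball around the starting point is large, which is what we hope to show. So we keep track of the conditional probability that this ball is large. While that probability is small, the next step is close to uniform, whatever the degrees are. Once it is no longer small, we stop. This shows that each ball is large with probability bounded away from zero. A single switching count then shows that two large balls are very unlikely to lie in different components.

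As for the vertices of degree $2$, we keep a random sample of them and suppress the others. Counting sampled vertices then gives the order of a component directly.

\subsection{Previous Results}

The search from a vertex is that of Molloy and Reed~\cite{MR}. Other proofs of their theorem, under weaker regularity assumptions, were given by Janson and Luczak~\cite{JL} and by Bollob\'as and Riordan~\cite{BR}. The use of switchings for random graphs with given degrees goes back to McKay~\cite{McKay}. From~\cite{JPRR} we take the idea of switching on subdivided edges, and that of counting $2$-edge cuts by counting bridges.

The plan of showing that many vertices have large neighbourhoods, and that two such vertices are usually connected, is a familiar one. Van der Hofstad~\cite{vdH} formulates it for general locally convergent graphs, and Addario-Berry and Crudele~\cite{ABC} link up two large searches in their work on the diameter of $G(\cD)$. Closest to our Lemma~\ref{lem:step} is an estimate of Addario-Berry, Reed and Yuan~\cite{ABRYuan} for the probability that an edge is present while the neighbours of one of its ends have small total degree. They too regard meeting a vertex of high degree as a success, and then connect such vertices by a separate argument. Addario-Berry, Reed and Yap~\cite{ABRYap} use Theorems~\ref{thm:sub} and~\ref{thm:super} as an input to study the uniqueness, diameter and mixing time of the giant component.

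We have not seen the stopping rule or the sampling described above used for this problem. No result from the papers just mentioned is needed below. Apart from basic facts on martingales, we use only Hoeffding's lemma~\cite{Hoeffding}: if $Z$ takes values in an interval of length $K$, then $\bE e^{\theta Z}\le \exp(\theta\,\bE Z+\theta^2K^2/8)$ for every real $\theta$.

\subsection{Future Directions}

We have made no attempt to optimise $\gamma$. A sequence with one vertex of degree about $\epsilon M$ and all other degrees $1$ shows that $\gamma$ can be at most of order $\epsilon$. It would be interesting to know the right exponent.

\section{A Proof Sketch}

\subsection{The Approach}

Write $G=G(\cD)$ and $d(v)=d_v$, and let $d(S)$ be the sum of the degrees in a vertex set $S$. Put $s=\min\{n,M\}$, fix any set $U$ of $s$ vertices, and let
\[
W=U\cup\{i:\,d_i\ne2\},\qquad N=d(W).
\]
Since $M\le n^2$, we have $s\ge\sqrt M\to\infty$. Moreover,
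\begin{equation}\label{eq:sizes}
|W|\le 2s\qquad\text{and}\qquad s\le M\le N\le 3M\le 3s^2 .
\end{equation}
All asymptotic statements are for $n\to\infty$. They are uniform in $\cD$, in $U$, and in any vertices or conditioning under consideration.

A \emph{thread} of $G$ is either a path which meets $W$ precisely in its two ends, or a cycle which meets $W$ in precisely one vertex. In the second case we regard this vertex as both ends. As all vertices outside $W$ have degree $2$, the threads partition the edges of the components which meet $W$. Let $H$ be the multigraph on $W$ with one edge for each thread. Two vertices of $W$ are connected in $H$ if and only if they are connected in $G$. We let $B_r(v)$ be the set of vertices at distance at most $r$ from $v$ in $H$.

We shall prove the following two results for every choice of $U$.

\begin{theorem}\label{thm:subU}
Under the hypotheses of Theorem~\ref{thm:sub}, for every $\gamma>0$, with probability $1-o(1)$ each component of $H$ contains fewer than $\gamma s$ vertices of $U$.
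\end{theorem}

\begin{theorem}\label{thm:superU}
Let $0<\epsilon\le1$ and $c=\epsilon^5/8000$. Under the hypotheses of Theorem~\ref{thm:super}, with probability $1-o(1)$ some component of $H$ contains at least $cs/4$ vertices of $U$.
\end{theorem}

Theorems~\ref{thm:sub} and~\ref{thm:super} follow by choosing $U$ at random, as we show in Section~\ref{sec:two}.

\subsection{The Exploration Process}

Give each $v\in W$ a set of $d(v)$ \emph{slots}, so that there are $N$ slots in all, and write $v(h)$ for the vertex owning the slot $h$. A \emph{configuration} is a simple graph with degree sequence $\cD$ together with, for each $v\in W$, a bijection between the edges at $v$ and the slots of $v$. All graphs give rise to the same number of configurations, so we may take $G$ to be the graph of a uniformly random configuration.

The two ends of each thread occupy two slots, which we call a \emph{pair}. We write $h^*$ for the slot paired with $h$. For a set $F$ of pairs which occur together in some configuration, $\bP_F$ denotes probability conditional on all of them occurring. A slot is \emph{covered} by $F$ if it belongs to one of its pairs.

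The exploration starts from such a set $F_0$, possibly empty, and takes place under $\bP_{F_0}$. A vertex is \emph{old} if one of its slots is covered by $F_0$. We choose a vertex $w\in W$ which is not old, declare it \emph{discovered}, and put its slots in a queue. As long as the queue is not empty, step $t=1,2,\dots$ runs as follows.
\begin{enumerate}[(1)]
\item Remove the first slot $h$ from the queue, reveal $h^*$, and add $\{h,h^*\}$ to $F_{t-1}$ to form $F_t$.
\item If $h^*$ is in the queue, remove it.
\item If $v(h^*)$ is \emph{new}, that is, neither old nor discovered, declare it discovered and put its other slots at the end of the queue.
\end{enumerate}
Let $Q_t$ be the length of the queue after $t$ steps. A step changes this length by $d(v(h^*))-2$ if $v(h^*)$ is new, and by $-1$ or $-2$ otherwise. Every slot covered by $F_t$ belongs to an old or a discovered vertex. The steps are determined by the pairs revealed, so conditional on the first $t$ steps the configuration has law $\bP_{F_t}$.

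\section{Switching}\label{sec:switch}

Let $h$ and $a$ be slots on different threads. To \emph{switch on $(h,a)$}, we detach the thread ends occupying $h^*$ and $a$, and put each into the slot vacated by the other. The two threads keep their internal vertices, all degrees are preserved, and the pairs $\{h,h^*\}$ and $\{a,a^*\}$ are replaced by $\{h,a\}$ and $\{h^*,a^*\}$. (Stars refer to the configuration before the switching.) The operation can be undone by anyone who knows the result and the two slots $h^*$ and $a$.

We call $(h,a)$ \emph{admissible} if
\[
v(a)\notin B_1(v(h))\qquad\text{and}\qquad v(a^*)\notin B_1(v(h^*)).
\]
In this case $h$ and $a$ lie on different threads, and the switching produces a simple graph. Indeed, neither new thread is a loop or is parallel to an old thread. If the two new threads are parallel to each other then, since $v(a)\ne v(h^*)$, we must have $v(a)=v(a^*)$ and $v(h)=v(h^*)$. Both threads were then cycles, so they have internal vertices and no double edge arises. Note that $(h,a)$ is admissible whenever $h$ and $a$ lie in different components.

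The next lemma is our only estimate on a step of the exploration.

\begin{lemma}\label{lem:step}
Let $h$ be a slot not covered by $F$, and let $X=d(B_1(v(h)))+d(B_1(v(h^*)))$. For every $x\ge0$, the total variation distance between the law of $h^*$ under $\bP_F$ and the uniform law on all $N$ slots is at most
\[
\bP_F[X>x]+\frac{x+2|F|}{N}.
\]
\end{lemma}

\begin{proof}
Call a slot $a$ \emph{usable} if it is not covered by $F$ and $(h,a)$ is admissible. At most $X+2|F|$ slots are unusable. Fix $a$. Switching on $(h,a)$ turns a configuration containing $F$ in which $a$ is usable into a configuration containing $F$ in which $h$ is paired with $a$. This map is at most $N$-to-one, since it can be undone once the former partner of $h$ is known. Hence $\bP_F[h^*=a]\ge\bP_F[a\text{ is usable}]/N$, and the total variation distance is
\[
\sum_a\Big(\frac1N-\bP_F[h^*=a]\Big)^+\le\frac1N\sum_a\bP_F[a\text{ is unusable}]\le\bP_F[X>x]+\frac{x+2|F|}{N}.\qedhere
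\]
\end{proof}

\section{The Proof of Theorem~\ref{thm:subU}}

In this section $R=o(M)$, and we may assume that $R\le M/7$. We need one fact about the degrees and one about random walks.

\begin{lemma}\label{lem:degrees}
We have
\begin{enumerate}[(a)]
\item $d(S)\le R+\sqrt{2N|S|}$ for every $S\subseteq W$, and
\item at least $3M/7$ vertices $i<j$ have degree $1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $\xi_1,\xi_2,\dots$ be independent and identically distributed integers with $\xi_1\ge-1$, $\bE\xi_1\le0$ and $\bP[\xi_1=-1]\ge1/7$. Let $y$ and $A$ be positive integers and let $T=A^27^A$. The probability that $y+\xi_1+\dots+\xi_t>0$ for all $t\le T$ is at most $(y+1)/A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:subU}]
Let $a_1,a_2,\dots$ be independent uniformly random slots. Put $\xi_t=d(v(a_t))-2$ if $v(a_t)<j$, and $\xi_t=0$ otherwise. Then $\bE\xi_t=\frac1N\sum_{i<j}d_i(d_i-2)\le0$ by the definition of $j$, and $\bP[\xi_t=-1]\ge1/7$ by Lemma~\ref{lem:degrees}(b).

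Fix $A$, let $T=A^27^A$, and explore from a vertex $w\in U$ with $F_0=\emptyset$. No degree exceeds $R$, so every ball of radius $1$ has at most $R+1$ vertices. By Lemma~\ref{lem:degrees}(a), its total degree is $o(N)$. Lemma~\ref{lem:step} now shows that at each step $t\le T$ the revealed slot can be coupled with $a_t$ so that the two agree with probability $1-o(1)$. Before such a step at most $T$ vertices have been discovered. By Lemma~\ref{lem:degrees}(a) again, with probability $1-o(1)$ the vertex $v(a_t)$ is new and smaller than $j$. Thus, with probability $1-o(1)$,
\[
Q_t=d(w)+\xi_1+\dots+\xi_t
\]
until time $T$ or until the queue empties, whichever comes first.

If the queue empties by time $T$, then the component of $w$ in $H$ has at most $T+1$ vertices. By Lemma~\ref{lem:walk}, this fails with probability at most $(d(w)+1)/A+o(1)$. Lemma~\ref{lem:degrees}(b) gives $s\ge3M/7$, so the average degree in $U$ is at most $N/s\le7$. Hence the expected proportion of $U$ lying in components of $H$ with more than $T+1$ vertices is at most $8/A+o(1)$. For large $n$ we have $\gamma s>T+1$. By Markov's inequality, the probability that some component contains at least $\gamma s$ vertices of $U$ is at most $8/(\gamma A)+o(1)$. As $A$ is arbitrary, the theorem follows.
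\end{proof}

\subsection{The Details}

\begin{proof}[Proof of Lemma~\ref{lem:degrees}]
Let $W'=\{i\in W:\,i<j\}$. Vertices outside $W$ have degree $2$, so the definition of $j$ gives
\begin{equation}\label{eq:subcritical}
\sum_{i\in W'}d_i(d_i-2)\le0 .
\end{equation}
Thus $\sum_{i\in W'}d_i^2\le2N$, and the Cauchy--Schwarz inequality yields $d(S\cap W')\le\sqrt{2N|S|}$. Since $d(S\sm W')\le R$, this proves (a).

Suppose that $W'$ contains $m$ vertices of degree $1$. As $d(d-2)\ge d$ for $d\ge3$, inequality~\eqref{eq:subcritical} shows that the vertices of degree at least $3$ in $W'$ have total degree at most $m$. So $2m\ge M-R\ge6M/7$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Stopped on reaching $0$, the walk is a non-negative supermartingale. So it reaches $[A,\infty)$ before $0$ with probability at most $y/A$. Split the first $T$ steps into $A7^A$ blocks of length $A$. If the walk stays strictly between $0$ and $A$, then no block consists entirely of steps equal to $-1$. This has probability at most $(1-7^{-A})^{A7^A}\le e^{-A}\le1/A$.
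\end{proof}

\section{The Proof of Theorem~\ref{thm:superU}}

In this section $R\ge\epsilon M$, and we assume that $n$ is large. Let
\[
q=s^{2/3}\qquad\text{and}\qquad \ell=\lfloor s^{1/4}\rfloor .
\]
We call a vertex $w\in W$ \emph{rich} if $d(B_\ell(w))\ge q$. The first of the next two lemmas supplies rich vertices, and the second joins them.

\begin{lemma}\label{lem:grow}
If the old vertices of $F_0$ have total degree at most $s^{3/4}$, and $w\in W$ is not old, then $\bP_{F_0}[w\text{ is rich}]\ge c$.
\end{lemma}

\begin{lemma}\label{lem:join}
For any $w,w'\in W$, the probability that $w$ and $w'$ are both rich and lie in different components of $H$ is $O(s^{-1/12})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:superU}]
Let $Z$ be the proportion of the vertices of $U$ which are rich. Fix $k$, and choose $w_1,\dots,w_k$ from $U$ uniformly, independently of each other and of the configuration.

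For $i\le k$, reveal $w_1,\dots,w_{i-1}$, and then, by breadth-first search, the set $F_0$ of all pairs having a slot at a vertex within distance $\ell-1$ of one of them. The configuration now has law $\bP_{F_0}$. The balls $B_\ell(w_1),\dots,B_\ell(w_{i-1})$ are determined, and they contain all the old vertices. If none of $w_1,\dots,w_{i-1}$ is rich, then the old vertices have total degree at most $kq\le s^{3/4}$. In that case $w_i$ is old with probability at most $s^{-1/4}$, so by Lemma~\ref{lem:grow} it is rich with conditional probability at least $c-o(1)$. Therefore
\[
\bE\big[(1-Z)^k\big]=\bP[\text{none of }w_1,\dots,w_k\text{ is rich}]\le(1-c)^k+o(1).
\]
By Markov's inequality, $\bP[Z\le c/2]\le\big(\frac{1-c}{1-c/2}\big)^k+o(1)$. As $k$ is arbitrary, $Z>c/2$ with probability $1-o(1)$.

Suppose that $Z>c/2$ and that each component contains fewer than $cs/4$ vertices of $U$. Then at least $(cs/2)(cs/4)$ ordered pairs of rich vertices of $U$ lie in different components. By Lemma~\ref{lem:join}, the expected number of such pairs is $o(s^2)$, so this happens with probability $o(1)$.
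\end{proof}

\subsection{The Details}

We first check that the exploration has a positive drift even after its steps are truncated. This is the only place where we use the hypothesis $R\ge\epsilon M$.

\begin{lemma}\label{lem:drift}
Let $K=4/\epsilon$. Then $\sum_{i\in W}d_i\big(\min\{d_i,K\}-2\big)\ge\epsilon M/2$.
\end{lemma}

\begin{proof}
Vertices of degree $2$ contribute nothing, so we may sum over all $i\in[n]$. The only negative terms come from vertices of degree $1$, and they total at least $-M$. If $d_j\ge K$, the sum is therefore at least $(K-2)R-M\ge M$.

If $d_j<K$, then $R\ge\epsilon M>d_j$, so $j<n$. Hence $\sum_{i\le j}d_i(d_i-2)>0$, and in particular $d_j\ge3$. The truncation does not affect the terms with $i\le j$, and each $i>j$ contributes at least $d_i$. So the sum is at least $R-d_j\ge\epsilon M/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grow}]
Put $\beta=\epsilon/20$ and $\eta=\epsilon/(24K)$, and explore from $w$. If step $t$ finds a new vertex $v$, let $\xi_t=\min\{d(v),K\}-2$. Otherwise let $\xi_t=-2$. Define
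\[
Y_t=\sum_{i\le t}(\xi_i-\beta)\qquad\text{and}\qquad p_t=\bP_{F_t}[w\text{ is rich}],
\]
and stop at the first time $\tau\ge0$ for which $Y_\tau\le-1$ or $p_\tau>\eta$. Since $Q_t\ge1+\beta t+Y_t$, we have
\begin{equation}\label{eq:queue}
Q_t>\beta t\qquad\text{for all }t<\tau .
\end{equation}
So the queue cannot empty before time $\tau$. As there are only $N/2$ pairs, $\tau\le N/2$.

\smallskip
\emph{The exploration stays close to $w$.} Give $w$ depth $0$, and give each other discovered vertex depth one more than the vertex from which it was found. Let $t_r$ be the first time at which the front slot of the queue belongs to a vertex of depth $r$. At that time all slots in the queue are at depth $r$, and a step removes at most two of them. So if $t_{r+1}<\tau$, then~\eqref{eq:queue} gives
\[
t_{r+1}\ge t_r+Q_{t_r}/2\ge(1+\beta/2)\,t_r .
\]
Since $t_1\ge1$ and $\tau\le N\le3s^2$, at all times before $\tau$ the front slot has depth $O(\log s)$, which is at most $\ell-2$.

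\smallskip
\emph{The steps have positive drift.} Consider a time $t<\tau$, with front slot $h$. In every configuration containing $F_t$, the ball $B_\ell(w)$ contains $B_1(v(h))$, $B_1(v(h^*))$ and all the discovered vertices. This has two consequences. First, $p_t<1$, so the discovered vertices have total degree less than $q$. Thus the vertices which are not new own at most $s^{3/4}+q=o(N)$ slots, and in particular $|F_t|=o(N)$. Second, the variable $X$ of Lemma~\ref{lem:step} can exceed $2q$ only if $w$ is rich, so $\bP_{F_t}[X>2q]\le p_t\le\eta$. By Lemma~\ref{lem:step}, the law of $h^*$ is within $\eta+o(1)$ of uniform in total variation.

If $h^*$ were exactly uniform, then Lemma~\ref{lem:drift} and~\eqref{eq:sizes} would show that $\xi_{t+1}$ has mean at least $\epsilon/6-o(1)$. As $\xi_{t+1}$ lies in an interval of length $K$, we conclude that
\begin{equation}\label{eq:positive}
\bE[\xi_{t+1}\mid F_t]\ge\frac\epsilon6-K\eta-o(1)=\frac\epsilon8-o(1)\ge2\beta\qquad\text{for }t<\tau .
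\end{equation}

\smallskip
\emph{Optional stopping.} Let $\theta=8\beta/K^2=\epsilon^3/40$. By~\eqref{eq:positive} and Hoeffding's lemma, for $t<\tau$ we have
\[
\bE\big[e^{-\theta(\xi_{t+1}-\beta)}\mid F_t\big]\le e^{-\theta\beta+\theta^2K^2/8}=1 .
\]
So $e^{-\theta Y_t}$, stopped at $\tau$, is a supermartingale, and $\bP_{F_0}[Y_\tau\le-1]\le e^{-\theta}$. Hence $p_\tau>\eta$ with probability at least $1-e^{-\theta}\ge\theta/2$. Finally, $p_t$ stopped at $\tau$ is a martingale, so
\[
p_0=\bE[p_\tau\mid F_0]\ge\frac{\eta\theta}{2}=\frac{\epsilon^5}{7680}\ge c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
Take a configuration in which $w$ and $w'$ are rich and lie in different components. Choose a breadth-first spanning tree of $B_\ell(w)$ rooted at $w$. At each vertex of the ball other than $w$, discard the slot of the edge leading to its parent. The partners of the discarded slots belong to the ball and are not discarded, so at least $q/2$ slots of the ball remain. For each remaining slot $h$, the tree path from $w$ to $v(h)$ has at most $\ell$ edges and avoids the edge of $h$. In the same way we obtain at least $q/2$ slots $a$ from $B_\ell(w')$. Each of these at least $q^2/4$ choices of $(h,a)$ is admissible.

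After switching on $(h,a)$, the vertices $w$ and $w'$ are at distance at most $2\ell+1$. The two new edges are the only ones leaving the vertex set of the former component of $w$. So every path from $w$ to $w'$ uses one of them, and each becomes a bridge when the other is deleted.

We now count the ways in which a given configuration can arise from such a switching. Fix a shortest path from $w$ to $w'$ in it. One of the new edges lies on this path, for which there are at most $2\ell+1$ choices. The other is a bridge of a multigraph on $W$, for which there are fewer than $|W|\le2s$ choices. Given the two edges, there are at most $8$ choices for the slots $h^*$ and $a$, and these determine the original configuration and $h$. By double counting, the probability in question is at most
\[
\frac{16(2\ell+1)s}{q^2/4}=O(s^{-1/12}).\qedhere
\]
\end{proof}

\section{Handling Vertices of Degree 2}\label{sec:two}

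It remains to pass from $U$ to the whole vertex set.

\begin{proof}[Proof of Theorems~\ref{thm:sub} and~\ref{thm:super}]
Choose $U$ uniformly among the $s$-element subsets of $[n]$, independently of $G$. Theorems~\ref{thm:subU} and~\ref{thm:superU} hold uniformly for each fixed $U$, so they hold for this random one.

Given $G$, for each component $C$ of $G$ the variable $|C\cap U|$ is hypergeometric, with mean $s|C|/n$ and variance at most $s|C|/n$. For any fixed $\alpha>0$, Chebyshev's inequality gives
\[
\bP\left[\,\left|\frac{|C\cap U|}{s}-\frac{|C|}{n}\right|>\alpha\text{ for some }C\ \middle|\ G\right]\le\sum_C\frac{|C|}{n\alpha^2s}=\frac1{\alpha^2s}=o(1).
\]
Recall that the components of $G$ and of $H$ induce the same partition of $U$.

For Theorem~\ref{thm:sub}, take $\alpha=\gamma/2$. Outside an event of probability $o(1)$, a component of $G$ with at least $\gamma n$ vertices contains at least $\gamma s/2$ vertices of $U$. By Theorem~\ref{thm:subU}, such a component exists with probability $o(1)$.

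For Theorem~\ref{thm:super}, take $\alpha=c/20$. With probability $1-o(1)$, Theorem~\ref{thm:superU} provides a component containing at least $cs/4$ vertices of $U$, and this component has at least $cn/5=\epsilon^5n/40000$ vertices in $G$.
\end{proof}

\end{document}
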